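# Regularity of Schrödinger operators down to the reverse Hölder exponent (n−1)/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal L=-\Delta+V$ on $\mathbb R^n$, $n\ge3$, with $V\ge0$ in the reverse Hölder class $RH_q$. The known Hölder theory of $\mathcal L$ needs $q\ge n/2$, and $q\ge n$ to reach all exponents below one. We show that, if smoothness is measured relative to a positive solution $h$, the full theory holds for $q\ge(n-1)/4$. We describe pointwise the Hölder spaces of the Poisson semigroup for every $0<\alpha<1$, prove Schauder estimates for fractional powers, and show that $\|h\nabla(f/h)\|_p\simeq\|\mathcal L^{1/2}f\|_p$ for every $1<p<\infty$. The description fails for each smaller $q$. The main tool is a Harnack inequality for quotients of solutions with supercritical potentials.

## 1. Introduction

The regularity of a function can be read from its harmonic extension. A bounded $f$ is Hölder continuous of order $0<\alpha<1$ exactly when $\|t\partial_te^{-t\sqrt{-\Delta}}f\|_\infty\le Ct^\alpha$, see [St]. Two facts lie behind this: constants are harmonic, and on a small ball of radius $r$ a harmonic function is within $O(r)$ of a constant. A potential destroys the first fact, and a singular potential destroys the second.

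We consider $\mathcal L=-\Delta+V$ on $\mathbb R^n$, $n\ge3$, where $0\le V\in L^1_{\rm loc}$, defined by the form $\mathcal E(f)=\int|\nabla f|^2+Vf^2$. Write $\langle f\rangle_B$ for the mean of $f$ over $B$. Then $V\in RH_q$ means that $\langle V^q\rangle_B^{1/q}\le C\langle V\rangle_B$ for all balls. Put
$$\mathcal T_t=e^{-t\mathcal L},\qquad \mathcal P_t=e^{-t\sqrt{\mathcal L}},\qquad Q_t^\beta=(t\sqrt{\mathcal L})^\beta\mathcal P_t .$$
Up to a unimodular factor, $Q^\beta_t$ is the fractional derivative $t^\beta\partial_t^\beta\mathcal P_t$ of [MSTZ].

Ma, Stinga, Torrea and Zhang [MSTZ] proved, for $q>n$ and $0<\alpha<1$, that $\|Q_t^\beta f\|_\infty\le Ct^\alpha$ if and only if $f$ is $\alpha$-Hölder and $|f|\le C\rho^\alpha$. Here $\rho$ is Shen's critical radius [Sh], and the space comes from [BHS]. They suggested that $q>n$ is the natural hypothesis. Later work [DT, HXH] allows $q>n/2$, for $\alpha$ up to $2-n/q$. There is a similar restriction in $L^p$: the operator $\nabla\mathcal L^{-1/2}$ is bounded for all $p$ if $q\ge n$, and otherwise only in a limited range [Sh, AB].

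Below $n/2$ there is no critical radius, and solutions need not be continuous. For example, let $(x_j)$ be dense and $(c_j)$ positive and summable. Then $\sum c_j|x-x_j|^{-2}$ lies in $RH_q$ for all $q<n/2$, and every solution vanishes at every $x_j$.

Our aim is to show that these restrictions come from comparing functions with constants, and to find the true threshold. We assume
$$V\in RH_q\quad\text{for some } q>1\text{ with } q\ge\frac{n-1}4. \tag{H}$$
For $n\le5$ this is the whole class $A_\infty$. Under (H) there is a solution $h$ of $\mathcal Lh=0$ on $\mathbb R^n$ that is positive almost everywhere (Remark 3.1). We fix any such $h$ and let it play the role of the constant $1$.

**Definition 1.1.** For $0<\alpha<1$ let
$$[f]_{\alpha,h}=\operatorname*{ess\,sup}_{x,y\in\mathbb R^n}\frac{|f(x)h(y)-f(y)h(x)|}{(h(x)+h(y))\,|x-y|^\alpha},\qquad Df=\nabla f-f\,\frac{\nabla h}{h}.$$

Formally $Df=h\nabla(f/h)$ and $\mathcal L=D^*D$. Our first result concerns the operators related to $\mathcal L$.

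**Theorem 1.2.** *Assume* (H).

*(a) If $0<\alpha<\alpha+\sigma<1$ and $g\in\operatorname{Dom}(\mathcal L^{\sigma/2})$, then $[g]_{\alpha+\sigma,h}\simeq[\mathcal L^{\sigma/2}g]_{\alpha,h}$.*

*(b) Let $m(\lambda)=\lambda^{1/2}\int_0^\infty e^{-s\lambda^{1/2}}a(s)\,ds$ with $a$ bounded. Then $[m(\mathcal L)f]_{\alpha,h}\le C\|a\|_\infty[f]_{\alpha,h}$ for $f\in L^2$ and $0<\alpha<1$.*

*(c) For every $1<p<\infty$ and $f\in\operatorname{Dom}(\mathcal L^{1/2})$ we have $\|Df\|_p\simeq\|\mathcal L^{1/2}f\|_p$. Moreover, $D\mathcal L^{-1/2}$ is of weak type $(1,1)$.*

Parts (a) and (b) follow from the next characterization.

**Theorem 1.3.** *Assume* (H), *and let $0<\alpha<1$ and $\beta>\alpha$. Suppose that $f(x)(1+|x|)^{-n-\alpha-\varepsilon}$ is integrable for every $\varepsilon>0$. The following are equivalent, with comparable constants.*

*(i) $[f]_{\alpha,h}<\infty$.*

*(ii) $\|Q_t^\beta f\|_\infty\le c_1t^\alpha$ for all $t>0$.*

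*(iii) $\displaystyle\Big(\frac1{|B|}\int_0^r\!\!\int_B|Q_t^\beta f|^2\,\frac{dx\,dt}t\Big)^{1/2}\le c_2r^\alpha$ for every ball $B$ of radius $r$.*

The exponent $(n-1)/4$ enters through a local result, which needs no reverse Hölder condition. We write $B_r=B(0,r)$.

**Theorem 1.4 (Harnack inequality for quotients).** *Let $q\ge1$, $q>(n-1)/4$, $V\ge0$ and $\|V\|_{L^q(B_8)}\le A$. There is $C=C(n,q,A)$ such that, for every positive solution $h$ in $B_8$ and every bounded solution $u\not\equiv0$ in $B_2$,*
$$\frac{|u|}{\sup_{B_2}|u|}\le C\,\frac{h}{\sup_{B_2}h}\qquad\text{in }B_1 .$$
*In particular, any two positive solutions in $B_8$ satisfy $\sup_{B_1}h_1/h_2\le C^2\inf_{B_1}h_1/h_2$.*

The threshold cannot be lowered.

**Theorem 1.5 (Case $q<(n-1)/4$).** *Let $n\ge6$ and $1<q<(n-1)/4$. There is a continuous $V\in RH_q$ with the following properties.*

*(I) There is no $0<\alpha<1$ and no positive function $\tilde h$ such that $[f]_{\alpha,\tilde h}\le C\sup_tt^{-\alpha}\|Q_t^2f\|_\infty$ for all bounded $f$.*

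*(II) There are rescalings of $V$, bounded in $L^q(B_8)$, for which the constant in Theorem 1.4 tends to infinity.*

We add some comments. The constants in Theorems 1.2 and 1.3 do not depend on $h$. When $q>n$, both (i) and the definition in [MSTZ] are equivalent to (ii), so we recover the space used there. Multiples of $h$ may belong to our spaces, and then operators are only defined modulo $h$. For this reason Theorem 1.2 is stated for $L^2$ functions. The classical Harnack inequality [AS] needs a Kato class potential and fails in $L^q$ for $q\le n/2$. We do not decide the endpoint $q=(n-1)/4$ in Theorem 1.4, nor whether (H) is necessary for Theorem 1.2(c).

Several ideas are borrowed. The iterations in Theorem 1.4 are modelled on Domar's lemma [Do] and on the proofs of the boundary Harnack principle in [BB, DS]. Working on well chosen spheres to replace $n$ by $n-1$ appears, for other equations, in [BS]. The logarithmic Caccioppoli inequality is used for singular potentials in [BP, JMV]. The Lipschitz exponent comes from the monotonicity formula of [ACF]. Transforms by a positive solution were applied to Riesz transforms in [De], for potentials that are small at infinity. Our $L^p$ argument follows the scheme of [CD, ACDH].

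Section 2 derives Theorem 1.2 from the later results, which do not depend on it. Section 3 contains the estimates on solutions, including Theorem 1.4. Section 4 treats Campanato-type estimates, and Section 5 proves Theorems 1.3 and 1.5. Functions are real valued, suprema are essential suprema, and $c,C$ may change from line to line.

## 2. Regularity of operators related to $\mathcal L$

Let $G_t(x)=t^{-n/2}e^{-c|x|^2/t}$. For every $V\ge0$ the kernel of $\mathcal T_t$ is nonnegative and dominated by that of $e^{t\Delta}$, and the kernel of $t\mathcal L\mathcal T_t$ is bounded by $CG_t(x-y)$, see [O, Chapter 6]. By (3.4) below, $R=D\mathcal L^{-1/2}$ extends to an isometry from $L^2$ into $L^2(\mathbb R^n;\mathbb R^n)$.

**Lemma 2.1.** *Assume* (H). *Let $\phi\in L^2$ and $f\in\operatorname{Dom}(\mathcal L^{1/2})$. Then:*

*(i) $|D\mathcal T_t\phi|\le Ct^{-1/2}G_t*|\phi|$.*

*(ii) $|\mathcal L\mathcal T_tf|\le Ct^{-1/2}G_t*|Df|$.*

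*(iii) $|R(I-\mathcal T_{r^2})\phi(x)|\le Cr^2\int|x-y|^{-n-2}|\phi(y)|\,dy$ for a.e. $x\notin\operatorname{supp}\phi$.*

*Proof.* For (i), apply Corollary 4.2 to $\mathcal T_t\phi$ on balls of radius $\sqrt t$. Part (ii) follows by duality, since $\int(\mathcal L\mathcal T_tf)\phi=\int Df\cdot D\mathcal T_t\phi$. For (iii), the spectral theorem gives
$$R(I-\mathcal T_{r^2})\phi=\pi^{-1/2}\int_0^\infty D\mathcal T_t\phi\;k(t)\,dt,\qquad k(t)=t^{-1/2}-(t-r^2)^{-1/2}\mathbf 1_{t>r^2}.$$
We have $\int_0^{2r^2}|k|\le Cr$, and $t^{-1/2}G_t(z)\le Cr|z|^{-n-2}$ for $t\le2r^2$. For $t>2r^2$ we have $|k(t)|\le Cr^2t^{-3/2}$. Now insert (i) and integrate in $t$. ∎

*Proof of Theorem 1.2.* Functions in $L^2$ satisfy the integrability hypothesis of Theorem 1.3. Part (a) then follows from the identity $Q_t^{1+\sigma}g=t^\sigma Q_t^1\mathcal L^{\sigma/2}g$. Part (b) follows from
$$|Q^1_tm(\mathcal L)f|\le t\|a\|_\infty\int_0^\infty\frac{|Q^2_{t+s}f|}{(t+s)^2}\,ds\le C\|a\|_\infty[f]_{\alpha,h}\,t^\alpha .$$

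We turn to (c). By [DM], an operator $R$ bounded on $L^2$ is of weak type $(1,1)$ if the kernels $K_r$ of $R(I-\mathcal T_{r^2})$ satisfy $\int_{|x-y|\ge r}|K_r(x,y)|\,dx\le C$. Lemma 2.1(iii) gives this condition, so $R$ is bounded on $L^p$ for $1<p\le2$.

For $p>2$ we use [AM, Theorem 3.7]. It gives $\|R\phi\|_p\le C\|\phi\|_p$ for all $2<p<\infty$, provided that, for $\phi\in L^2$, all balls $B=B(x,r)$ and all $y\in B$,
$$\langle|R(I-\mathcal T_{r^2})\phi|^2\rangle_B\le CM(\phi^2)(y),\qquad \sup_B|R\mathcal T_{r^2}\phi|^2\le CM(|R\phi|^2)(y).$$
Here $M$ is the Hardy–Littlewood maximal operator. For the first inequality, split $\phi$ at $2B$ and use the $L^2$ bound and Lemma 2.1(iii). For the second, it suffices to show that
$$\sup_B|R\mathcal T_{r^2}\phi|\le Cb,\qquad b=\sup_{s\ge r}\langle|R\phi|^2\rangle_{B(x,s)}^{1/2}.$$
As $b$ depends continuously on $\phi\in L^2$, we may assume $\phi=\mathcal L^{1/2}f$. Then $R\phi=Df$. Let $g=\mathcal T_{r^2}f$. Lemma 2.1(ii) gives $|\mathcal Lg|\le Cb/r$ on $4B$. It also gives
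$$\langle|f-g|^2\rangle_{4B}^{1/2}\le C\int_0^{r^2}t^{-1/2}\big\langle(G_t*|Df|)^2\big\rangle_{4B}^{1/2}\,dt\le Crb,$$
by Young's inequality on $8B$ and the decay of $G_t$ outside $8B$. By Proposition 4.3 there is a constant $\lambda$ such that $v=g-\lambda h$ satisfies $\langle v^2\rangle_{4B}^{1/2}\le Crb$. Since $\mathcal Lv=\mathcal Lg$, facts (S1) and (S2) below give $\sup_{2B}|v|\le Crb$. Corollary 4.2 now yields $\sup_B|Dg|=\sup_B|Dv|\le Cb$.

Thus $\|Df\|_p\le C\|\mathcal L^{1/2}f\|_p$ for all $1<p<\infty$. The converse follows by duality from $\int(\mathcal L^{1/2}f)\phi=\int Df\cdot R\phi$. ∎

## 3. Estimates on solutions

A *solution* in an open set is a function $u$ with $u,Vu\in L^1_{\rm loc}$ and $\Delta u=Vu$ in the sense of distributions. We use three standard facts, valid for all $V\ge0$.

**(S1)** By Kato's inequality, $u^+$ and $u^-$ are subharmonic. Hence $u\in L^\infty_{\rm loc}\cap H^1_{\rm loc}$, and $\sup_Bu^\pm\le2^n\langle u^\pm\rangle_{2B}$ if $u$ is a solution in $2B$.

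**(S2)** If $g$ and $F=\mathcal Lg$ are bounded in a ball of radius $r$, there is a solution $u$ in that ball with $|g-u|\le r^2\sup|F|$. To see this, solve $\mathcal Lz=F$ with zero boundary values and compare with a paraboloid.

**(S3)** If $z\ge0$ and $\Delta z\ge\lambda^2z$ in $B(x,r)$, then $\sup_{B(x,r/2)}z\le Ce^{-c\lambda r}\sup_{B(x,r)}z$. This follows by comparison with translates of $\sum_i\cosh(\lambda x_i)$.

Let $h\ge0$ be a nonzero solution in a connected open set, and let $\psi_\varepsilon=\log(h+\varepsilon)$. Then $\Delta\psi_\varepsilon+|\nabla\psi_\varepsilon|^2=Vh/(h+\varepsilon)$. Testing with $\eta^2$, where $\eta\in C_c^\infty$, gives
$$\int|\nabla\psi_\varepsilon|^2\eta^2\le2\int V\eta^2+4\int|\nabla\eta|^2 .$$
The $\psi_\varepsilon$ stay bounded on a set of positive measure, so by Poincaré's inequality they are bounded in $H^1_{\rm loc}$. Therefore $h>0$ a.e., $\psi=\log h\in H^1_{\rm loc}$, and
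$$\Delta\psi+|\nabla\psi|^2=V. \tag{3.1}$$
Moreover, for balls $B$ of radius $r$ with $2B$ in the domain,
$$r^2\langle|\nabla\psi|^2\rangle_B\le C\big(1+r^2\langle V\rangle_{2B}\big). \tag{3.2}$$

*Proof of Theorem 1.4.* Multiply $h$ by a constant so that $\langle\psi\rangle_{B_5}=0$. By (3.2), $\|\psi\|_{H^1(B_5)}\le C$.

**Step 1. Good spheres.** Let $F(s)=\int_{\partial B_s}V^q$ for $0<s<8$, and $F=0$ elsewhere. By the weak type $(1,1)$ inequality on the line, for a suitable $C_0$ the compact set
$$S=\{s\in[1,4]:MF(s)\le C_0A^q\}$$
satisfies $|[1,4]\setminus S|\le1/4$. If $|x|\in S$ and $r\le1/2$, then $\int_{B(x,2r)}V^q\le Cr$, and so
$$r^2\langle V\rangle_{B(x,2r)}\le Cr^{2-(n-1)/q}\le Cr^{-2\theta}.$$
Here we can take $0<\theta<1$, precisely because $q>(n-1)/4$. By (3.2) and Poincaré's inequality, the mean oscillation of $\psi$ on $B(x,r)$ is at most $Cr^{-\theta}$. Summing over dyadic radii gives $\langle|\psi|\rangle_{B(x,r)}\le Cr^{-\theta}$.

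Put $\varepsilon_k=C_1k^{-1/\theta}$ with $C_1$ large, and choose $k_0$ so that $\sum_{k\ge k_0}\varepsilon_k\le1/4$. By Chebyshev's inequality, for $k\ge k_0$ and $|x|\in S$ the set $\{|\psi|>k\}$ fills at most a fraction $e^{-2}$ of $B(x,\varepsilon_k)$.

Let $w\ge0$ be subharmonic in $B_s$, and suppose that $w=0$ a.e. on $B_s\cap\{|\psi|\le k\}$. The mean value inequality on $\partial B_{s'}$ and the maximum principle give
$$\sup_{B_{s'}}w\le e^{-2}\sup_{B_s}w\qquad\text{if } s'\in S,\ s'+\varepsilon_k\le s. \tag{3.3}$$

**Step 2. Upper bound for $h$.** Let $t_0=\min(S\cap[2,4])$ and
$$t_{j+1}=\min\{s\in S:s\ge t_j+\varepsilon_{k_0+j}\}.$$
Each step passes over a part of $S$ of measure at most $\varepsilon_{k_0+j}$. Hence all the $t_j$ exist, and $t_j\le4$.

Suppose that $\sup_{B_{t_j}}h\ge e^{k+1}$, where $k=k_0+j$. Then (3.3), applied to $w=(h-e^k)^+$, gives
$$\sup_{B_{t_{j+1}}}h\ge e^2(e^{k+1}-e^k)\ge e^{k+2}.$$
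Since $h$ is bounded in $B_4$, this induction cannot start. Therefore $\sup_{B_2}h\le e^{k_0+1}$.

**Step 3. Domination of $u$.** Assume $|u|\le1$ in $B_2$. Let $s_0=2$ and
$$s_{j+1}=\max\{s\in S:s\le s_j-\varepsilon_{k_0+j}\}.$$
As before, all the $s_j$ exist, and $s_j\ge1$. Let $\lambda_0=0$ and $\lambda_{j+1}=\lambda_j+e^{k_0-j}$. We claim that
$$|u|\le\lambda_jh+e^{-2j}\quad\text{in }B_{s_j}.$$
This is clear for $j=0$. Assume it for $j$. The function $w=(|u|-\lambda_{j+1}h)^+$ is subharmonic by (S1). In $B_{s_j}$ it is at most $e^{-2j}$, and it vanishes where $h\ge e^{-k_0-j}$. So (3.3) with $k=k_0+j$ gives the claim for $j+1$.

Letting $j\to\infty$ we get $|u|\le2e^{k_0}h$ in $B_1$. Together with Step 2, this proves the theorem. ∎

**Remark 3.1.** By Gehring's lemma, under (H) we may assume $q>(n-1)/4$, and we do so from now on. Let $h_R$ be the solution in $B_R$ with constant boundary values and $\int_{B_1}h_R=1$. Theorem 1.4, rescaled and with $u=h_{8r}$, bounds $\sup_{B_{2r}}h_R$ uniformly for $R\ge8r\ge8$. These functions are then bounded in $H^1_{\rm loc}$, and a subsequence converges to a positive solution on $\mathbb R^n$.

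For any positive solution $h$ on $\mathbb R^n$, testing (3.1) with $f^2$ gives
$$\mathcal E(f)=\int|Df|^2 \tag{3.4}$$
for $f\in C_c^\infty$. By density, (3.4) holds on the form domain.

We measure the oscillation relative to $h$ by the seminorm
$$\omega(f,B)=\inf_{\lambda\in\mathbb R}\ \sup_B|f-\lambda h| .$$

**Lemma 3.2.** *Let $0\le V\in L^1_{\rm loc}$. Let $u$ and $h>0$ be solutions in $B_1$ with $|u|\le h\le1$. Then $\omega(u,B_r)\le C_nr$ for $r\le1/8$.*

*Proof.* We use the monotonicity theorem of [ACF, CJK], in the version for Sobolev functions proved in [V]. If $w_1,w_2\in H^1(B_1)$ are nonnegative, $w_1w_2=0$ and $\Delta w_i\ge-1$, then for $s\le1/2$
$$\prod_{i=1}^2\frac1{s^2}\int_{B_s}\frac{|\nabla w_i|^2}{|x|^{n-2}}\le C\Big(1+\sum_{i=1}^2\int_{B_1}\frac{|\nabla w_i|^2}{|x|^{n-2}}\Big)^2 .$$

By continuity there is $\lambda\in[-1,1]$ such that $v=u-\lambda h$ satisfies $\sup_{B_r}v^+=\sup_{B_r}v^-$. Apply the theorem to $v^\pm$ on $B_{1/2}$. Its right side is bounded, because $2|\nabla v^\pm|^2\le\Delta(v^\pm)^2$ and $|v|\le2$ in $B_1$. Hence, with means taken over $B_{2r}$,
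$$\langle|\nabla v^+|^2\rangle\,\langle|\nabla v^-|^2\rangle\le C .$$
Since $v^+v^-=0$, the Cauchy–Schwarz and Poincaré inequalities give
$$\langle v^+\rangle\langle v^-\rangle=-\big\langle(v^+-\langle v^+\rangle)(v^--\langle v^-\rangle)\big\rangle\le Cr^2 .$$
By (S1), $\sup_{B_r}|v|^2=\sup_{B_r}v^+\sup_{B_r}v^-\le Cr^2$. ∎

The next lemma is a qualitative form of the improved Fefferman–Phong inequality of [AB].

**Lemma 3.3.** *Let $V\in RH_q$, $q>1$, and $\delta>0$. There is $A_\delta$ with the following property. If a ball $B$ of radius $r$ satisfies $r^2\langle V\rangle_B>A_\delta$, then $\int g^2\le\delta r^2\mathcal E(g)$ for all $g$ in the form domain supported in $B$.*

*Proof.* As $V\in A_\infty$, the set $E=\{x\in B:V<\varepsilon\langle V\rangle_B\}$ has $|E|/|B|$ as small as we wish when $\varepsilon$ is small. By Sobolev's inequality,
$$\int g^2\le C|E|^{2/n}\int|\nabla g|^2+\frac{r^2}{\varepsilon A_\delta}\int Vg^2 .$$
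Choose first $\varepsilon$ and then $A_\delta$. ∎

**Proposition 3.4.** *Assume* (H). *If $u$ is a solution in $B(x,R)$ and $r\le R$, then*
$$\omega(u,B(x,r))\le C\,\frac rR\,\sup_{B(x,R)}|u| .$$

*Proof.* Call a ball *thick* if it satisfies the hypothesis of Lemma 3.3. For a cutoff $\eta$ we have $\mathcal E(\eta u)=\int|\nabla\eta|^2u^2$. So by Lemma 3.3 and (S1) we can fix $\delta$ such that, whenever $B(x,s)$ is thick and $s\le R$,
$$\sup_{B(x,s/4)}|u|\le\tfrac14\sup_{B(x,s)}|u| .$$

Assume $|u|\le1$, and let $r_j=4^{-j}R$. Let $J\le\infty$ be the first index for which $B(x,r_J)$ is not thick. Then $|u|\le4^{-j}$ in $B(x,r_j)$ for all $j\le J$. This proves the estimate, with $\lambda=0$, if $J=\infty$ or $r\ge r_J/64$.

Otherwise, rescale $B(x,r_J)$ to $B_8$. By the reverse Hölder inequality, the rescaled potential has bounded $L^q(B_8)$ norm. Theorem 1.4 gives $|u|\le C4^{-J}h/\sup_{B_2}h$ in $B_1$. Lemma 3.2 then gives $\omega(u,B(x,r))\le C4^{-J}r/r_J=Cr/R$. ∎

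## 4. Campanato-type estimates and pointwise description

Throughout this section we assume (H). The inequality $|f-\lambda h|\le m$ says that $\lambda$ lies between $(f-m)/h$ and $(f+m)/h$. Such a $\lambda$ exists on $B$ exactly when $\sup_B(f-m)/h\le\inf_B(f+m)/h$. Therefore
$$\omega(f,B)=\operatorname*{ess\,sup}_{x,y\in B}\frac{|f(x)h(y)-f(y)h(x)|}{h(x)+h(y)},\qquad [f]_{\alpha,h}\simeq\sup_{x,r}\frac{\omega(f,B(x,r))}{r^{\alpha}} . \tag{4.1}$$

**Lemma 4.1.** *Let $\gamma>0$, $\gamma\ne1$. Suppose that for each $s\le R$ there is a solution $u_s$ in $B(x,s)$ with $|f-u_s|\le ms^\gamma$ there. Then, for $r\le R$,*
$$\omega(f,B(x,r))\le C\frac rR\sup_{B(x,R)}|f|+Cm\,(r^\gamma+rR^{\gamma-1}).$$

*Proof.* Let $r_j=2^{-j}R$ and $r_{k+1}<r\le r_k$. On $B(x,r)$ write
$$f=(f-u_{r_k})+\sum_{j<k}(u_{r_{j+1}}-u_{r_j})+u_R .$$
The first term is at most $Cmr^\gamma$. By Proposition 3.4, the $j$-th difference contributes at most $Cmr\,r_j^{\gamma-1}$, and $u_R$ contributes at most $C(r/R)(\sup|f|+mR^\gamma)$. Sum the geometric series. ∎

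**Corollary 4.2.** *If $g$ and $\mathcal Lg$ are bounded in $B(x,2R)$, then*
$$\sup_{B(x,R)}|Dg|\le C\Big(R^{-1}\sup_{B(x,2R)}|g|+R\sup_{B(x,2R)}|\mathcal Lg|\Big).$$

*Proof.* Let $b$ be the quantity in parentheses. By (S2) and Lemma 4.1 with $\gamma=2$, we have $\omega(g,B(y,r))\le Cbr$ for $y\in B(x,R)$ and $r\le R$. By (4.1), for a.e. $y$ and a.e. $z$ near $y$,
$$\frac{|g(z)h(y)-g(y)h(z)|}{h(y)+h(z)}\le Cb\,|z-y| .$$
The functions $g,h\in H^1_{\rm loc}$ are approximately differentiable a.e. At almost every $y$, the quotient without absolute values has approximate gradient $\frac12Dg(y)$ at $z=y$. ∎

The usual Poincaré inequality can fail for $D$ on large balls, for instance when $V=1$ and $h=\cosh x_1$. The following version is enough for us.

**Proposition 4.3.** *For $f\in\operatorname{Dom}(\mathcal L^{1/2})$ and every ball $B(x,r)$,*
$$E(r):=\inf_\lambda\langle|f-\lambda h|^2\rangle_{B(x,r)}^{1/2}\le Cr\sup_{s\ge r}\langle|Df|^2\rangle^{1/2}_{B(x,s)} .$$

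*Proof.* Since $E(s)\to0$ as $s\to\infty$, by iteration and scaling it suffices to prove, for $x=0$, that
$$E(1)\le Ca+\tfrac1{16}E(8),\qquad a=\langle|Df|^2\rangle_{B_8}^{1/2}. \tag{4.2}$$
Let $g=f-\lambda h$, with $\lambda$ optimal for $B_8$. Let $\eta\in C_c^\infty(B_8)$ equal $1$ on $B_4$. As $Dg=Df$, (3.4) gives
$$\mathcal E(\eta g)\le C\big(a^2+E(8)^2\big).$$
If $\langle V\rangle_{B_8}$ exceeds a sufficiently large constant, (4.2) follows from Lemma 3.3.

In the remaining case $\|V\|_{L^q(B_8)}$ is bounded, and we argue by compactness. If (4.2) fails, there are $V_j$, $h_j=e^{\psi_j}$ and $g_j$ with
$$E_j(8)=1,\qquad a_j\to0,\qquad E_j(1)\ge\tfrac1{16},\qquad\langle\psi_j\rangle_{B_5}=0 .$$
Both $g_j$ and $\psi_j$ are bounded in $H^1(B_4)$. Along a subsequence they converge to $g$ and $\psi$ weakly in $H^1(B_4)$, strongly in $L^2(B_4)$ and a.e. Since $\nabla g_j-g_j\nabla\psi_j\to0$ in $L^2(B_4)$, we get $\nabla g=g\nabla\psi$. So $ge^{-\psi}$ is constant on almost every segment parallel to an axis, and hence equals a constant $\lambda$ a.e.

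By Step 2 in the proof of Theorem 1.4, the $h_j$ are uniformly bounded in $B_2$. Thus $g_j-\lambda h_j\to0$ in $L^2(B_1)$, which contradicts $E_j(1)\ge1/16$. ∎

## 5. Proofs of Theorems 1.3 and 1.5

### 5.1. Proof of Theorem 1.3

Steps 1 to 4 hold for every $0\le V\in L^1_{\rm loc}$. Only Step 5 uses (H).

The subordination formula and the Gaussian bound show that the kernel of $(\sqrt{\mathcal L})^k\mathcal P_t$ is bounded by $C(t+|x-y|)^{-n-k}$ for integers $k\ge1$. For $k>\gamma$ we have
$$(\sqrt{\mathcal L})^\gamma\mathcal P_t=\frac1{\Gamma(k-\gamma)}\int_0^\infty(\sqrt{\mathcal L})^k\mathcal P_{t+s}\,s^{k-\gamma-1}\,ds .$$
Hence, for all $\gamma>0$,
$$|Q_t^\gamma(x,y)|\le\frac{Ct^\gamma}{(t+|x-y|)^{n+\gamma}},\qquad 0\le\mathcal P_t(x,y)\le\frac{Ct}{(t+|x-y|)^{n+1}} .$$
These operators are therefore bounded on $L^\infty$, uniformly in $t$. They are also bounded on $L^1((1+|x|)^{-n-\alpha-\varepsilon}dx)$ when $\alpha+\varepsilon\le\min(\gamma,1)$, and so is $(I+r^2\mathcal L)^{-1}$. The identities used below hold on $L^2$ and extend to $f$ by density.

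Put $N_\gamma=\sup_tt^{-\alpha}\|Q^\gamma_tf\|_\infty$, and consider the following condition.

**(C)** For every ball $B$ of radius $r$ there is a solution $u$ in $B$ with $\sup_B|f-u|\le mr^\alpha$.

**Step 1. The $N_\gamma$, $\gamma>\alpha$, are comparable.** If $\gamma\ge\beta+1$, then $Q_{2t}^\gamma=2^\gamma Q_t^{\gamma-\beta}Q_t^\beta$, so $N_\gamma\le CN_\beta$. For $\gamma>\alpha$ we have $Q_t^\gamma f=t^\gamma\int_t^\infty s^{-\gamma-1}Q_s^{\gamma+1}f\,ds$, so $N_\gamma\le CN_{\gamma+1}$.

**Step 2. (ii) ⇔ (iii).** That (ii) implies (iii) is immediate. Conversely, $Q_t^\beta f=(t/s)^\beta\mathcal P_{t-s}Q_s^\beta f$ for $s<t$. Averaging in $s$ gives
$$|Q_t^\beta f(x)|\le C\int_{t/4}^{t/2}\!\int\frac{t\,|Q_s^\beta f(y)|}{(t+|x-y|)^{n+1}}\,\frac{dy\,ds}s .$$
Divide $\mathbb R^n$ into cubes of diameter $t$ and apply Cauchy–Schwarz and (iii) on each. The result is at most $Cc_2t^\alpha\sum_{k\in\mathbb Z^n}(1+|k|)^{-n-1}$.

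**Step 3. (ii) ⇒ (C).** Let $g=\mathcal P_rf$, which is locally bounded. Then
$$|f-g|\le\int_0^r|Q^1_sf|\,\frac{ds}s\le CN_1r^\alpha,\qquad|\mathcal Lg|=r^{-2}|Q_r^2f|\le N_2r^{\alpha-2}.$$
Now apply (S2).

**Step 4. (C) ⇒ (ii).** By (C) and (S1),
$$\sup_{B(x,R)}|f|\le C\langle|f|\rangle_{B(x,2R)}+CmR^\alpha . \tag{5.1}$$
In particular $f$ has polynomial growth. So do $g=(I+r^2\mathcal L)^{-1}f$ and $w=f-g$.

Let $\Lambda\ge2$, and take $u$ as in (C) for $B=B(x,\Lambda r)$. Put $m'=m(\Lambda r)^\alpha$ and $v=g-u$. In $B$ we have
$$v+r^2\mathcal Lv=f-u,\qquad|v+w|=|f-u|\le m' .$$
By Kato's inequality, $z=(|v|-m')^+$ satisfies $\Delta z\ge r^{-2}z$ in $B$. Also $z\le|w|\le z+2m'$. Fixing $\Lambda$ large, (S3) gives
$$\sup_{B(x,r)}|w|\le2m'+\tfrac12\sup_{B(x,\Lambda r)}|w|\qquad\text{for every }x .$$
Iterating, and using the polynomial growth of $w$, we get $\|w\|_\infty\le4m'$. Since $r^2\mathcal Lg=w$, we have $Q_r^2f=Q_r^2w+\mathcal P_rw$. Hence $N_2\le Cm$.

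**Step 5. (i) ⇔ (C).** By (4.1), (i) implies (C), with $u$ a multiple of $h$. Conversely, assume (C). By (5.1) and the integrability of $f$, we have $\sup_{B(x,R)}|f|=o(R)$ as $R\to\infty$. Apply Lemma 4.1 with $\gamma=\alpha$ and let $R\to\infty$. This gives $\omega(f,B(x,r))\le Cmr^\alpha$, which is (i) by (4.1). ∎

### 5.2. Proof of Theorem 1.5

We surround a cavity by a thick wall, and run an insulated channel from the exterior through the cavity. The bounded solution is then much larger in the channel than in the rest of the cavity.

**The building block.** Fix $4<\gamma<(n-1)/q$ and $\kappa=(\gamma-4)/4$. Write $x=(x_1,x')$, and let $d(x)$ be the distance to the segment $[-2,2]e_1$. For small $\varepsilon>0$ put
$$K=\varepsilon^{-1-\kappa},\qquad\mu=K^{-2/(N+2)} .$$
Here $N$ is fixed so large that $\varepsilon^{\min(\kappa,1)}=o(\mu^\gamma)$ as $\varepsilon\to0$. Then
$$\varepsilon=o(\mu),\qquad(\varepsilon\mu)^{-1}=o(K),\qquad\varepsilon^{2\kappa}\mu^{2-\gamma}\to0 . \tag{5.2}$$
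Define
$$V_\varepsilon(x)=\min\Big(1,\frac{|x'|}\varepsilon\Big)^N\Big(K^2\,\frac{\min(1,|x|)^N}{\max(1,|x|)^{\gamma}}+\frac{\varepsilon^{2\kappa}}{(\varepsilon+d(x))^{\gamma}}\Big).$$

These potentials belong to $RH_q$ uniformly in $\varepsilon$. Indeed, each of the two terms is a constant times $vw$, where $v$ collects the powers of minima and $w$ is $\max(1,|x|)^{-\gamma}$ or $(\varepsilon+d)^{-\gamma}$. On any ball $B$ we have $v\ge c\sup_Bv$ on half of $B$. Since $\gamma q<n-1$, we also have $\langle w^q\rangle_B^{1/q}\le C\inf_Bw$. Hence $\langle(vw)^q\rangle_B^{1/q}\le C\langle vw\rangle_B$. Finally, sums preserve $RH_q$ and its constant.

Using $\varepsilon^{2\kappa-\gamma}=K^2\varepsilon^{-2}$, we find
$$V_\varepsilon\le2(\varepsilon\mu)^{-2}\ \text{ if }|x'|\le\varepsilon\mu,\qquad V_\varepsilon\le CK^2|x|^{-\gamma}\ \text{ if }|x|\ge4, \tag{5.3}$$
and, everywhere,
$$V_\varepsilon\le K^2|x|^N+\varepsilon^{2\kappa}|x'|^{-\gamma},\qquad V_\varepsilon\le CK^4|x|^{-\gamma}. \tag{5.4}$$
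The last bound gives $(-\Delta)^{-1}V_\varepsilon\le1/4$ for $|x|\ge R_\varepsilon:=C'K^2$.

**The potential.** Let $\varepsilon_j\to0$ and $V=\sum_jV_{\varepsilon_j}(\cdot-x_j)$. Both $V_\varepsilon$ and $(-\Delta)^{-1}V_\varepsilon$ vanish at infinity. So we can choose the $x_j$ inductively, so far apart that the series converges locally uniformly and the sum $W_j$ of the terms other than the $j$-th satisfies
$$W_j+(-\Delta)^{-1}W_j\le R_{\varepsilon_j}^{-2}\quad\text{in }B(x_j,2R_{\varepsilon_j}).$$
Then $V$ is continuous and belongs to $RH_q$.

Let $h=\lim_{t\to\infty}\mathcal T_t1$. It is a continuous solution with $0\le h\le1$ and $\mathcal T_th=h$. By the Feynman–Kac formula,
$$1-\mathcal T_t1\le\int_0^te^{s\Delta}V\,ds,\qquad 1-h\le(-\Delta)^{-1}V . \tag{5.5}$$
We now translate $x_j$ to the origin and drop the index $j$. All limits are taken as $j\to\infty$.

**In the channel, $h$ is not too small.** By (5.5), $h(R_\varepsilon e_1)\ge1/2$. The classical Harnack inequality holds with a uniform constant on balls of radius $r$ where $V\le Cr^{-2}$. Fix $X\ge8$. By (5.3), we can join $0$ to $Xe_1$ by $CX/(\varepsilon\mu)$ such balls of radius $\varepsilon\mu$. We can join $Xe_1$ to $R_\varepsilon e_1$ by such balls, using the radius $\min(s/2,s^{\gamma/2}/K)$ at $se_1$. Therefore
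$$-\log h(0)\le C\Big(\frac X{\varepsilon\mu}+KX^{1-\gamma/2}+\log K\Big).$$
Since $X$ is arbitrary, (5.2) shows that $h(0)\ge e^{-o(K)}$.

**Outside the channel, $h$ is much smaller.** If $|x'|=\varepsilon$ and $|x|\le1$, then $V\ge cK^2\varepsilon^{-2}$ on $B(x,\varepsilon/2)$. So $h(x)\le Ce^{-cK}$ by (S3).

Let $z$ solve $\Delta z=K^2|x|^Nz$ in $B_1$ with boundary values $1$. By (S3), $z\le Ce^{-cK}$ on $\partial B_{1/2}$, and hence in $B_{1/2}$. In the region $\{|x|<1,\ |x'|>\varepsilon\}$ we have $V\ge K^2|x|^N$, so the maximum principle gives $h\le z+Ce^{-cK}$ there.

Let $\ell=\tau\mu$ and $y=\eta\ell e_2$, where $\tau,\eta\in(0,1)$ are fixed. By (5.2), $y$ eventually lies in this region and in $B_{1/2}$. Thus
$$h(y)/h(0)\to0 . \tag{5.6}$$

**Proof of (I).** Let $f=\mathcal T_{\ell^2}1$. Since $2<\gamma<n-1$, the Newtonian potential of $|x'|^{-\gamma}$ is $C|x'|^{2-\gamma}$. So (5.2), (5.4) and (5.5) give
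$$1-f(y)\le CK^2\ell^{N+2}+C\varepsilon^{2\kappa}(\eta\ell)^{2-\gamma}+o(1)=C\tau^{N+2}+o(1). \tag{5.7}$$
Fix $\tau$ small, independently of $\eta$, so that eventually $f(y)\ge1/2$. As $0\le f\le1$, (5.6) yields
$$[f]_{\alpha,h}\ge\tfrac14(\eta\ell)^{-\alpha}\quad\text{for large } j .$$
On the other hand $|\mathcal Lf|\le C\ell^{-2}$, so
$$\|Q_t^2f\|_\infty\le C\min(1,t^2/\ell^2)\le C(t/\ell)^\alpha .$$
Since $\eta$ is arbitrary, the inequality in (I) fails for $\tilde h=h$.

If it held for some other $\tilde h$, we could apply it to $f=h$. Since $Q_t^2h=0$, we would get $[h]_{\alpha,\tilde h}=0$. Then $\tilde h$ would be a multiple of $h$, which we have just excluded.

**Proof of (II).** By (5.2), (5.4) and the reverse Hölder inequality, $\ell^2\langle V^q\rangle_{B_{8\ell}}^{1/q}\le C$. So the potentials $\ell^2V(\ell\,\cdot)$ are bounded in $L^q(B_8)$.

Let $u$ be the solution in $B_{8\ell}$ with boundary values $1$. Then $1-u$ is at most the Green potential of $V$ in that ball. The computation in (5.7) gives $u(y)\ge1/2$ for $\tau$ small and $j$ large. A uniform constant in Theorem 1.4 would give $\frac12\le Ch(y)/h(0)$, contradicting (5.6). ∎
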